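\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\mathrm{supp}\,}
\title{On the perfect recovery of entanglement by local filtering in open systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine all bipartite states, in any finite dimension, whose maximum extractable entanglement is one. From a single copy of such a state, local filters produce a Bell pair with arbitrarily small error. The necessary and sufficient condition is a finite triangular pattern of product vectors in the kernel of the density matrix. When it holds, an error $\epsilon$ is reached with probability at least of order $\epsilon^{d-1}$, where $d$ is the smaller local dimension, and this exponent is sharp. We also characterize the extraction of Schmidt rank $d$, and show that intermediate ranks contain the border rank problem for tensors. For open systems we find all pairs of independent Markovian baths which allow perfect recovery. For multilevel systems decaying in vacuum the criterion reduces to comparing the rank of the state with the number of populated levels.
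\end{abstract}

\section{Introduction}

Entangled pairs are degraded while they are distributed or stored. When only one pair is available, its holders may try to repair it by local filtering \cite{Gisin}, at the risk of losing it. The largest concurrence \cite{Wootters} which they can approach in this way is the maximum extractable entanglement of the state \cite{KLM}. It is smaller than one for every state of full rank \cite{Kent}. On the other hand, M., P. and R. Horodecki \cite{HHH} found mixed states which can be brought arbitrarily close to a maximally entangled state, although they never reach it. They called this effect quasi-distillation and asked which states display it.

For two qubits the answer follows from the normal forms of Verstraete, Dehaene and De Moor \cite{VDD}. In higher dimension there is a criterion for exact extraction \cite{HHH}, and there are several obstructions to quasi-distillation \cite{HD}. Baio {\it et al} \cite{Baio} decided the question, for a target of full Schmidt rank, within two special families of states. Regula \cite{Regula} solved the corresponding problem for non-entangling operations, which for local operations gives a necessary condition. To our knowledge no necessary and sufficient condition for general states has been given beyond two qubits.

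The question arises naturally in open systems. Isasi, Mundarain and Stephany \cite{IMS} followed the maximum extractable entanglement of two qubits in several baths. For the Bell state with one excitation and two independent baths at zero temperature, they found that it stays equal to one at all times. Related filters have been used against damping and photon loss in \cite{Sun,Micuda,Nunn}. Erk{\i}l{\i}\c{c} {\it et al} \cite{Erkilic} recently compared this Bell state with the one containing zero or two excitations, for which the recovery fails.

Here we answer the question of \cite{HHH} in every finite dimension when the target is a Bell pair or has the largest possible Schmidt rank. We then use the answer to find the baths and the initial states which show the effect of \cite{IMS}. Section \ref{sec2} fixes the notation. Section \ref{sec3} contains the main result, the criterion for Bell pairs, together with its cost in probability. Higher Schmidt ranks are treated in section \ref{sec4}. The evolution in general baths is studied in section \ref{sec5}, and that of multilevel systems in vacuum in section \ref{sec6}.

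\section{Filtering operations, error and probability}
\label{sec2}

Let $\rho$ be a state of two systems of dimensions $2\le d_A\le d_B$, and put $d=d_A$. A filter is a pair of linear maps $A:\C^{d_A}\to\C^m$ and $B:\C^{d_B}\to\C^m$. It produces
\begin{equation}
\bar\rho=\frac1p\,(A\otimes B)\rho(A\otimes B)^\dagger ,\qquad
p=\Tr[(A\otimes B)\rho(A\otimes B)^\dagger]>0 .
\end{equation}
When $\|A\|,\|B\|\le1$, the number $p$ is the success probability. The error is $\epsilon=1-\langle\Phi_m|\bar\rho|\Phi_m\rangle$, where $\Phi_m=m^{-1/2}\sum_{\mu=1}^m|\mu\mu\rangle$. We write $F_m(\rho)$ for the supremum of $1-\epsilon$ over all filters.

The maximum extractable entanglement $E(\rho)$ is the supremum of the concurrence of $\bar\rho$ for $m=2$. Concurrence is continuous and equals one only on maximally entangled states, so $E=1$ is equivalent to $F_2=1$. Every pure entangled state can be filtered exactly into $\Phi_2$. Hence $E=1$ also says that some pure entangled state is a limit of filtered states.

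The successful part of any protocol with local operations and classical communication is a sum of filters with $\sum_jA_j^\dagger A_j\otimes B_j^\dagger B_j\le1$. Its error is an average of theirs, so it cannot improve $F_m$. Let $P_m(\epsilon)$ be the supremum of the success probability of such protocols with error at most $\epsilon$. In all estimates $\epsilon$ is small, and $c,C$ are positive constants which depend only on the state and may change from line to line. Suppose that every single filter with error at most $\epsilon$ satisfies
\begin{equation}
\label{single}
p\le C\,\|A\|^2\|B\|^2\,\epsilon^{\ell}.
\end{equation}
Then $P_m(\epsilon)\le C\epsilon^\ell$. Indeed, the branches with error at most $2\epsilon$ carry at least half of the success probability, and taking the trace of the normalization condition gives $\sum_j\|A_j\|^2\|B_j\|^2\le d_Ad_B$.

Two states with the same kernel satisfy $c\rho'\le\rho\le C\rho'$, so their values of $p$ and of $p\epsilon$ differ by bounded factors. The property $F_m=1$ and the power laws for $P_m$ therefore depend only on the kernel. They are also unchanged by invertible local operators. In particular, if the support of $\rho$ is spanned by product vectors, then $\rho$ has the kernel of a separable state and $E(\rho)<1$. This is the obstruction which follows from \cite{Regula}.

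It is convenient to describe the state by the bilinear map
\begin{equation}
\beta(a,b)=\sqrt\rho\,(a\otimes b).
\end{equation}
Writing $A=\sum_\mu|\mu\rangle\langle a_\mu|$ and $B=\sum_\nu|\nu\rangle\langle b_\nu|$ one finds
\begin{equation}
\label{pe}
p=\sum_{\mu,\nu}\|\beta(a_\mu,b_\nu)\|^2,\qquad
p\,\epsilon=\min_f\sum_{\mu,\nu}\|\beta(a_\mu,b_\nu)-\delta_{\mu\nu}f\|^2 .
\end{equation}
Rescale the filters so that $p=1$ and pass to a subsequence. This shows that $F_m=1$ if and only if there are sequences of vectors, possibly unbounded, with
\begin{equation}
\label{limit}
\beta(a_\mu^{(n)},b_\nu^{(n)})\longrightarrow\delta_{\mu\nu}f ,\qquad f\neq0,\qquad \mu,\nu=1,\dots,m .
\end{equation}
In this condition $\sqrt\rho$ may be replaced by any linear map with the same kernel.

\section{States with unit extractable entanglement}
\label{sec3}

Our aim is to remove the limit from (\ref{limit}). We say that vectors $a_1,\dots,a_r$ and $b_1,\dots,b_r$ form a {\it chain} of length $r$ for $\rho$ if
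\begin{equation}
\label{chain}
a_i\otimes b_j\in\ker\rho\ \ (i<j),\qquad
a_i\otimes b_i\notin\ker\rho\ \ (\mbox{all }i),\qquad
\sum_{i=1}^r a_i\otimes b_i\in\ker\rho .
\end{equation}
The $a_i$ are then linearly independent. Otherwise, take a relation $\sum_i\alpha_ia_i=0$ with last nonzero coefficient $\alpha_j$; applying $\beta(\cdot,b_j)$ gives $\beta(a_j,b_j)=0$. The same argument with the first nonzero coefficient applies to the $b_i$. Hence $2\le r\le d$.

\begin{result}
\label{main}
$E(\rho)=1$ if and only if $\rho$ has a chain. A chain of length $r$ gives $P_2(\epsilon)\ge c\,\epsilon^{r-1}$. In particular $E(\rho)=1$ always implies $P_2(\epsilon)\ge c\,\epsilon^{d-1}$.
\end{result}

\begin{proof}
Given a chain and a small $s>0$, use the filter defined by the vectors
\begin{equation}
\label{filter}
\tilde a_1=a_1,\quad \tilde a_2=\sum_{i\ge2}s^{i-1}a_i,\qquad
\tilde b_1=s^{r-1}b_1,\quad \tilde b_2=-\sum_{j\ge2}s^{r-j}b_j .
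\end{equation}
The term $\beta(a_i,b_j)$ appears with the factor $s^{r-1+i-j}$. It vanishes for $i<j$ and contributes $O(s^r)$ for $i>j$. Put $f=\beta(a_1,b_1)$, which is nonzero and equals $-\sum_{i\ge2}\beta(a_i,b_i)$. Then
\begin{equation}
\beta(\tilde a_\mu,\tilde b_\nu)=s^{r-1}\left(\delta_{\mu\nu}f+O(s)\right).
\end{equation}
The filter is bounded as $s\to0$. By (\ref{pe}) its error is $O(s^2)$ and its probability is of order $s^{2(r-1)}$. This proves sufficiency and the bound on $P_2$.

Assume now (\ref{limit}) with $m=2$. We first replace the sequences by power series, as is usual for degenerations of tensors \cite{VC}. We use the curve selection lemma \cite[Lemma 3.1]{Milnor}: if $V$ is a real algebraic set and $U$ is defined by finitely many strict polynomial inequalities, then every point in the closure of $U\cap V$ is the value at $s=0$ of a real analytic curve which lies in $U\cap V$ for small $s>0$.

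Take as variables the vectors $a_\mu,b_\nu,z_{\mu\nu}$ and a real number $\lambda$. Define $V$ by $\beta(a_\mu,b_\nu)=\lambda z_{\mu\nu}$ and $U$ by $\lambda>0$. Let $\Lambda_n$ be one plus the largest norm of the four vectors in (\ref{limit}). Divide these vectors by $\Lambda_n$, and set $\lambda=\Lambda_n^{-2}$ and $z_{\mu\nu}=\beta(a^{(n)}_\mu,b^{(n)}_\nu)$. This is a bounded sequence in $U\cap V$, and it accumulates at a point with $z_{\mu\nu}=\delta_{\mu\nu}f$. On the curve given by the lemma, $\lambda(s)=\lambda_qs^q+O(s^{q+1})$ for some $q\ge0$ and $\lambda_q>0$. We thus have power series with
\begin{equation}
\label{series}
\beta(a_\mu(s),b_\nu(s))=\lambda_qs^q\,\delta_{\mu\nu}f+O(s^{q+1}).
\end{equation}

Next we merge the two series on each side into one,
\begin{equation}
\begin{aligned}
x(s)&=a_1(s^2)+s\,a_2(s^2)=\textstyle\sum_{i\ge0} x_is^i,\\
y(s)&=b_2(s^2)-s\,b_1(s^2)=\textstyle\sum_{j\ge0} y_js^j .
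\end{aligned}
\end{equation}
With $a_\mu$ and $b_\nu$ evaluated at $s^2$, the terms containing $f$ cancel in
\begin{equation}
\label{cancel}
\beta(x,y)=\beta(a_1,b_2)+s\left[\beta(a_2,b_2)-\beta(a_1,b_1)\right]-s^2\beta(a_2,b_1)=O(s^{2q+2}).
\end{equation}
On the other hand, the coefficient of $s^q$ in (\ref{series}) for $\mu=\nu=1$ gives
\begin{equation}
-\sum_{i+j=q}\beta(x_{2i},y_{2j+1})=\lambda_qf\neq0 .
\end{equation}
Therefore the integer $k=\min\{i+j:\beta(x_i,y_j)\ne0\}$ is at most $2q+1$. By (\ref{cancel}) the coefficient of $s^k$ in $\beta(x,y)$ vanishes,
\begin{equation}
\label{relation}
\sum_{i=0}^k\beta(x_i,y_{k-i})=0 .
\end{equation}
Let $i_1<\dots<i_r$ label the nonzero terms of this sum. For $u<v$ we have $i_u+(k-i_v)<k$, so $\beta(x_{i_u},y_{k-i_v})=0$. Together with (\ref{relation}), this says that the vectors $x_{i_u}$ and $y_{k-i_u}$ form a chain.
\end{proof}

For two qubits a chain has length two. One recovers the quasi-distillable class of \cite{VDD}, along with the pure entangled states, and (\ref{filter}) plays the role of the infinite boost of \cite{IMS}. In higher dimension the problem cannot be reduced to two qubits by a preliminary projection, as the next example shows.

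\begin{result}
\label{sharp}
For $d_A=d_B=d$, let $\rho_d$ be the normalized projector on the space of vectors $\sum_{i\ge j}X_{ij}|ij\rangle$ with $\sum_iX_{ii}=0$. Then
\[
c\,\epsilon^{d-1}\le P_2(\epsilon)\le C\epsilon^{d-1}.
\]
After a projection of either side on any proper subspace one has $E<1$.
\end{result}

\begin{proof}
The vectors $a_i=b_i=|i\rangle$, $i=1,\dots,d$, form a chain, which gives the lower bound. Consider now a filter with error at most $\epsilon$ and columns $u_i=A|i\rangle$, $v_j=B|j\rangle$. For $\psi$ in the support write
\[
(A\otimes B)\psi=g(\psi)\Phi_2+\eta(\psi),\qquad \eta(\psi)\perp\Phi_2 .
\]
These linear maps satisfy $\|g\|\ge c\sqrt p$ and $\|\eta\|\le C\sqrt{p\epsilon}$. A product vector has at least half of its squared norm orthogonal to $\Phi_2$. Taking $\psi=|ij\rangle$ we get
\begin{equation}
\label{off}
\|u_i\|\|v_j\|\le C\sqrt{p\epsilon}\qquad(i>j).
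\end{equation}
Thus $g$ is small on these vectors, and it has norm at least $c\sqrt p$ on the diagonal part of the support. For each fixed $i$ that part is spanned by the vectors $|ii\rangle-|jj\rangle$. So for some $j$,
\[
u_i\otimes v_i-u_j\otimes v_j=\alpha\,\Phi_2+O(\sqrt{p\epsilon}),\qquad |\alpha|\ge c\sqrt p .
\]
The distance from $\alpha\Phi_2$ to any product vector is at least $|\alpha|/\sqrt2$. It follows that $\|u_i\|\|v_i\|\ge c\sqrt p$ for every $i$. Using (\ref{off}),
\[
c\,p^{d/2}\le\prod_{i=1}^d\|u_i\|\|v_i\|
=\|u_1\|\|v_d\|\prod_{i=1}^{d-1}\|u_{i+1}\|\|v_i\|
\le C\|A\|\|B\|(p\epsilon)^{(d-1)/2}.
\]
This is (\ref{single}) with $\ell=d-1$. Finally, a projected state with $E=1$ would have a chain of length at most $d-1$. That would give $P_2(\epsilon)\ge c\,\epsilon^{d-2}$ for $\rho_d$, contradicting the upper bound.
\end{proof}

The criterion also decides the typical case. Write $\rho=\sum_{k=1}^R|\psi_k\rangle\langle\psi_k|$ up to normalization. A property is called generic in rank $R$ if it holds for all $(\psi_k)$ outside a proper algebraic subset.

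\begin{result}
A generic state of rank $R$ has $E=1$ if $R\le d_A+d_B-3$, and $E<1$ if $R\ge d_A+d_B-2$.
\end{result}

\begin{proof}
Take the $R$ forms $\langle\psi_k|a\otimes b\rangle$ as the components of $\beta$. The rays of product vectors form a smooth projective variety of dimension $D=d_A+d_B-2$, and those in the kernel are cut out by $R$ hyperplanes. This way of counting is familiar from the study of states with positive partial transpose \cite{LMS}.

Let $R\ge D$. By Bertini's theorem the generic intersection is empty or consists of finitely many transversal points. A chain with $r\ge3$ would put the whole line $a_1\otimes\mathrm{span}\{b_2,b_3\}$ in the intersection. A chain with $r=2$ would give a point $a_1\otimes b_2$ with the tangent direction $a_1\otimes b_1+a_2\otimes b_2$ in the kernel, against transversality. So there is no chain.

Let $R<D$. The triples $(\beta,[a],[b])$ with $\beta(a,b)=0$ form a vector bundle over the variety of product rays, hence an irreducible variety. It projects onto the space of all $\beta$, since the intersection is never empty. On a dense open subset of the triples, the images of $\beta(a,\cdot)$ and $\beta(\cdot,b)$ in $\C^R$ have dimensions $\min(R,d_B-1)$ and $\min(R,d_A-1)$. These add up to more than $R$, so $\beta(a,b')=-\beta(a',b)\ne0$ for some $a',b'$. Then $(a_1,a_2)=(a,a')$ and $(b_1,b_2)=(b',b)$ form a chain. The projection of this open subset is dense and constructible, so it contains the generic $\beta$.
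\end{proof}

\section{Extraction of higher Schmidt rank}
\label{sec4}

We now consider $m=d$, the case mainly studied in \cite{HHH,HD,Baio}. For equal dimensions the following statement can also be approached through the Hilbert--Mumford criterion of invariant theory. The argument below is elementary and covers $d_A<d_B$ as well.

\begin{result}
\label{full}
$F_d(\rho)=1$ if and only if there are vectors $a_1,\dots,a_d$, $b_1,\dots,b_d$ and $f\neq0$ with
\begin{equation}
\label{tri}
\beta(a_i,b_j)=0\ \ (i<j),\qquad \beta(a_i,b_i)=f\ \ (\mbox{all }i).
\end{equation}
\end{result}

\begin{proof}
Given (\ref{tri}), the vectors $s^ia_i$ and $s^{-j}b_j$ satisfy (\ref{limit}) as $s\to0$. For the converse we show, by induction on the dimension $d\ge1$ of the first factor, that (\ref{limit}) with $m=d$ implies (\ref{tri}) with the same $f$.

Expand $\beta(a,b)=\sum_k(a^TM_kb)\,f_k$ in a basis with $f_0=f$. Let $U_n$ have the $a^{(n)}_\mu$ as rows and $W_n$ have the $b^{(n)}_\nu$ as columns, so that $U_nM_kW_n\to\delta_{k0}1$. Multiplying $W_n$ on the right by a matrix which tends to $1$, we may assume $U_nM_0W_n=1$. Since $U_n$ is square, $U_n^{-1}=M_0W_n$. Hence for $k\ge1$
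\begin{equation}
\label{small}
\|M_kW_n\|=\|M_0W_n\,(U_nM_kW_n)\|=o(\|M_0W_n\|).
\end{equation}
If $M_0$ vanished on the common kernel of the $M_k$ with $k\ge1$, we would have $M_0=\sum_{k\ge1}S_kM_k$ for fixed matrices $S_k$, which contradicts (\ref{small}). So there is a vector $b_d$ with $\beta(a,b_d)=\varphi(a)f$ for all $a$, where $\varphi$ is a nonzero linear form. Choose $a_d$ with $\varphi(a_d)=1$. This settles $d=1$.

For $d>1$, take $(d-1)\times d$ matrices $Q_n$ with orthonormal rows such that the rows of $Q_nU_n$ lie in $\ker\varphi$. Then $(Q_nU_n)M_k(W_nQ_n^\dagger)\to\delta_{k0}1$. The induction hypothesis gives $a_1,\dots,a_{d-1}\in\ker\varphi$ and $b_1,\dots,b_{d-1}$. Since $\beta(a_i,b_d)=0$ for $i<d$, we obtain (\ref{tri}).
\end{proof}

For $d_A=d_B=d$ this leads to an explicit test and to the exact exponent of the probability. Identify $\sum X_{ij}|ij\rangle$ with the matrix $X$, so that a filter acts as $X\mapsto AXB^T$. Let $X_0,X_1,\dots$ be any finite spanning set of the support. If it contains an invertible matrix, let $X_0$ be any such member and define
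\begin{equation}
\lambda_k=\frac1d\Tr(X_kX_0^{-1}),\qquad N_k=X_kX_0^{-1}-\lambda_k1,\qquad
{\cal T}(Y)=\sum_kN_kYN_k^\dagger .
\end{equation}
Note that ${\cal T}^j(1)=0$ exactly when all products of $j$ matrices $N_k$ vanish.

\begin{result}
\label{nil}
For $d_A=d_B=d$, one has $F_d(\rho)=1$ if and only if the spanning set has an invertible member and ${\cal T}^d(1)=0$. In that case
\[
c\,\epsilon^\ell\le P_d(\epsilon)\le C\epsilon^\ell ,
\]
where $\ell$ is the largest integer with ${\cal T}^\ell(1)\neq0$.
\end{result}

\begin{proof}
Condition (\ref{tri}) gives invertible $A,B$ for which every $AX_kB^T$ is lower triangular with constant diagonal, and at least one diagonal is nonzero. So there is an invertible member, and the matrices $AN_kA^{-1}$ are strictly lower triangular. Hence ${\cal T}^d(1)=0$.

Conversely, let $V_j$ be the range of ${\cal T}^j(1)$. These spaces decrease, $V_{\ell+1}=0$, and $N_kV_j\subset V_{j+1}$. Let $A$ act as $s^j$ on $V_j\cap V_{j+1}^\perp$, and put $B^T=s^\ell X_0^{-1}A^{-1}$. Both are bounded as $s\to0$, and
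\[
AX_kB^T=s^\ell\left(\lambda_k1+O(s)\right),\qquad\lambda_0=1 .
\]
This proves $F_d=1$ and the lower bound.

For the upper bound we may take $\rho=\sum_k|X_k\rangle\langle X_k|$. For a filter with error at most $\epsilon$, the matrices $Y_k=AX_kB^T$ satisfy
\[
\|Y_k\|\le\sqrt p,\qquad Y_k=y_k1+O(\sqrt{p\epsilon}),\qquad \max_k|y_k|\ge c\sqrt p .
\]
Thus $|\det Y_k|\ge c\,p^{d/2}$ for some $k$. Since $N_k$ is nilpotent, $\det Y_k=\lambda_k^d\det Y_0$, so the same bound holds for $Y_0$. It follows that $\|Y_0^{-1}\|\le C/\sqrt p$ and $|y_0|\ge c\sqrt p$. Therefore $Y_kY_0^{-1}=(y_k/y_0)1+O(\sqrt\epsilon)$. The traceless part of this matrix is $AN_kA^{-1}$, which is then $O(\sqrt\epsilon)$. Fix a nonzero product $N$ of $\ell$ matrices $N_k$. Using $A^{-1}=X_0B^TY_0^{-1}$,
\[
\|N\|\le C\|A\|\|A^{-1}\|\,\epsilon^{\ell/2}\le C\|A\|\|B\|\,\epsilon^{\ell/2}/\sqrt p ,
\]
which is (\ref{single}).
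\end{proof}

For a mixture of $\Phi_d$ with basis states $|ij\rangle$, $i\ne j$, the $N_k$ are multiples of $|i\rangle\langle j|$. Their long products vanish exactly when the pairs $(i,j)$ contain no loop. This is the condition found for that family in \cite{Baio}.

Results \ref{main} and \ref{full} cover every target when $d\le3$. For $2<m<d$ we have no comparable criterion, and the following reduction shows the difficulty. Recall that a tensor has border rank at most $R$ if it is a limit of sums of $R$ product tensors.

\begin{result}
Let $\tau\in\C^N\otimes\C^N\otimes\C^N$ be nonzero, and put $K=R(N+N^2)$. There is an explicit state with $d_A=d_B=2K$ such that $F_{K+1}=1$ if and only if $\tau$ has border rank at most $R$.
\end{result}

\begin{proof}
Write $a,b\in\C^K$ as $a=(u_i,Z_i)_{i\le R}$ and $b=(w_i,Y_i)_{i\le R}$, with $u_i,w_i\in\C^N$ and $Z_i,Y_i\in\C^N\otimes\C^N$. Define
\[
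\gamma(a,b)=\Big(\sum_iZ_i\otimes w_i\,;\ (Z_i\otimes w_i-u_i\otimes Y_i)_{i\le R}\Big),\qquad g=(\tau;0).
\]
Then $g$ is a limit of values of $\gamma$ exactly when $\tau$ has border rank at most $R$. In one direction take $Z_i=u_i\otimes v_i$ and $Y_i=v_i\otimes w_i$. In the other, project the first factor of $Z_i\otimes w_i$ orthogonally on $\C u_i$. The result is a product tensor, at distance at most $\|Z_i\otimes w_i-u_i\otimes Y_i\|$ from $Z_i\otimes w_i$.

On two copies of $\C^K\oplus\C^K$ put $\beta((a,\xi),(b,\zeta))=\gamma(a,b)+(\xi^T\zeta)\,g$. Regard $\beta$ as a linear map on the tensor product and let $\rho\propto\beta^\dagger\beta$. If $\gamma(a^{(n)},b^{(n)})\to g$, these vectors and the standard basis of the second summand satisfy (\ref{limit}) with $m=K+1$.

Conversely, let sequences $(a_\mu,\xi_\mu)$ and $(b_\nu,\zeta_\nu)$ satisfy (\ref{limit}) with $m=K+1$. For any sequence of unit vectors $h\in\C^m$,
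\[
\beta\Big(\sum_\mu h_\mu(a_\mu,\xi_\mu),\sum_\nu\bar h_\nu(b_\nu,\zeta_\nu)\Big)\longrightarrow f .
\]
Since $m>K$ we can choose $h$ with $\sum h_\mu a_\mu=0$, which shows that $f$ is a nonzero multiple of $g$. We can also choose $h$ with $\sum h_\mu\xi_\mu=0$, which shows that $f$, and hence $g$, is a limit of values of $\gamma$.
\end{proof}

\section{Perfect recovery during the evolution}
\label{sec5}

Consider a master equation with constant coefficients,
\begin{equation}
\label{master}
\dot\rho=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad G=-iH-\frac12\sum_jL_j^\dagger L_j .
\end{equation}
Let ${\cal A}$ be the algebra generated by the identity and the operators $L_j(u)=e^{-uG}L_je^{uG}$ for real $u$. Adjoints are not included. It is known \cite{FR} that
\begin{equation}
\label{support}
\supp\rho(t)=e^{tG}{\cal A}\,\supp\rho(0)\qquad(t>0),
\end{equation}
where a linear span is understood. Indeed, the expansion in quantum jumps writes $\rho(t)$ as a sum of integrals of the positive terms $J\rho(0)J^\dagger$, with $J=e^{tG}L_{j_k}(u_k)\cdots L_{j_1}(u_1)$ and $0<u_1<\dots<u_k<t$. A vector is in the kernel exactly when it is orthogonal to every $J\,\supp\rho(0)$, and by analyticity the restriction on the $u_i$ can be dropped.

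For two noninteracting systems in independent baths, $e^{tG}=e^{tG_A}\otimes e^{tG_B}$ and ${\cal A}={\cal A}_A\otimes{\cal A}_B$, where each factor is built from the corresponding local equation.

\begin{result}
For independent baths and a given initial state, $F_m(\rho(t))=1$ holds either for all $t>0$ or for none. An initial state with $E(\rho(t))=1$ for $t>0$ exists if and only if neither ${\cal A}_A$ nor ${\cal A}_B$ contains an operator whose eigenvalues are all algebraically simple.
\end{result}

\begin{proof}
By (\ref{support}) the supports at positive times differ by invertible local operators. This gives the first statement.

Suppose that ${\cal A}_A$ contains an operator with simple eigenvalues. Its spectral idempotents $e_i$ have rank one and belong to ${\cal A}_A$. Then ${\cal A}_A=\sum_ie_i{\cal A}_A$ is spanned by operators of rank one. The support of $\rho(t)$ is spanned by product vectors for every initial state, so $E<1$. The same applies to ${\cal A}_B$.

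Suppose now that ${\cal A}_A$ contains no such operator. Decompose $1=\sum_ie_i$ into the largest possible number of nonzero elements of ${\cal A}_A$ with $e_ie_j=\delta_{ij}e_i$. One of them, say $e$, has rank at least two, since otherwise $\sum_jj\,e_j$ would have simple eigenvalues. Every element of $e{\cal A}_Ae$ has a single eigenvalue on the range of $e$, since otherwise one of its spectral idempotents would split $e$. By Burnside's theorem an irreducible complex matrix algebra is the full matrix algebra. So the irreducible diagonal blocks in a block triangular form of $e{\cal A}_Ae$ all have size one. Hence the range of $e$ contains independent vectors $v_0,v_1$ on which every element of $e{\cal A}_Ae$ acts as
\[
v_0\mapsto\lambda v_0,\qquad v_1\mapsto\lambda v_1+\mu v_0
\]
for some $\lambda,\mu$. Choose $e',w_0,w_1$ in the same way for ${\cal A}_B$, and start from $\psi=v_0\otimes w_1+v_1\otimes w_0$. After the filter $e\exp(-tG_A)\otimes e'\exp(-tG_B)$ the support is $(e{\cal A}_Ae\otimes e'{\cal A}_Be')\psi$. It contains $\psi$ and lies in $\mathrm{span}\{\psi,v_0\otimes w_0\}$. A further filter which multiplies $v_0$ and $w_0$ by $s$ and fixes $v_1$ and $w_1$ gives $\psi$ in the limit $s\to0$.
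\end{proof}

For a qubit the proof shows that the algebra must lie in $\mathrm{span}\{1,\sigma\}$, with $\sigma=|-\rangle\langle+|$ in some orthonormal basis. The jump operators can always be chosen traceless, and are then multiples of $\sigma$. If they are not all zero, $[G,\sigma]$ must also be a multiple of $\sigma$, which forces $H$ to be diagonal. Thus the decay in vacuum considered in \cite{IMS} is the only dissipative local bath for a qubit which allows perfect recovery.

A common bath can produce $E=1$ even from a product state. The ideal squeezed bath with $n>0$ photons has $H=0$ and, up to a rate, the single jump operator
\[
L=l\otimes1+1\otimes l,\qquad l=\sqrt{n+1}\,\sigma-e^{i\theta}\sqrt n\,\sigma^\dagger .
\]
The operator $l$ is traceless, invertible and not normal. So there is an orthonormal basis with $lv=\lambda v$, $lw=\kappa v-\lambda w$ and $\lambda\kappa\ne0$. For $\phi=v\otimes v$ and $\chi=v\otimes w+w\otimes v$ one finds
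\[
L\phi=2\lambda\phi,\qquad L\chi=2\kappa\phi,\qquad L^\dagger\phi=2\bar\lambda\phi+\bar\kappa\chi .
\]
Starting from $\phi$, the support stays in the plane of $\phi$ and $\chi$. It contains $e^{tG}\phi$, which is not parallel to $\phi$ because $G$ is Hermitian and $\phi$ is not an eigenvector of it. The filter $v\mapsto sv$, $w\mapsto w$ on both sides then gives $\chi$ as $s\to0$. So $E=1$ at every $t>0$, whereas the initial states used in \cite{IMS} return to this value only in the stationary limit.

\section{Perfect recovery for multilevel systems in vacuum}
\label{sec6}

Let each system be a ladder of levels $|0\rangle,|1\rangle,\dots$ with a lowering operator, $L_A$ or $L_B$, which annihilates $|0\rangle$ and sends every other $|k\rangle$ to a nonzero multiple of $|k-1\rangle$. This includes spins, and field modes with a bounded number of photons. Call $|k,l\rangle$ populated if $\langle k,l|\rho|k,l\rangle>0$. In this setting no search for a chain is needed.

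\begin{result}
\label{ladder}
Suppose that $L_A\otimes1$ and $1\otimes L_B$ are among the jump operators of (\ref{master}). The Hamiltonian, the other jump operators and the initial state are arbitrary. Then for $t>0$, $E(\rho(t))=1$ if and only if the rank of $\rho(t)$ is smaller than the number of populated levels $|k,l\rangle$.
\end{result}

\begin{proof}
Let ${\cal K}=\ker\rho(t)$, and let ${\cal K}_0\subset{\cal K}$ be the span of the unpopulated levels. The rank equals the number of populated levels exactly when ${\cal K}={\cal K}_0$. In that case the support is spanned by product vectors and $E<1$.

Assume ${\cal K}\ne{\cal K}_0$. For $g\in{\cal K}$ the nonnegative function $\langle g|\rho(t')|g\rangle$ vanishes at $t'=t>0$. Its derivative there, $\sum_j\|\sqrt{\rho(t)}L_j^\dagger g\|^2$, must vanish too. So ${\cal K}$ is invariant under the two raising operators, and therefore so is ${\cal K}_0$.

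Start with a vector of ${\cal K}\setminus{\cal K}_0$ and apply raising operators as long as the result stays outside ${\cal K}_0$. The process ends, because the ladders are finite. Removing the component in ${\cal K}_0$, we obtain
\[
g=\sum_{i=1}^r\alpha_i|k_i,l_i\rangle\in{\cal K},\qquad L_A^\dagger g,\ L_B^\dagger g\in{\cal K}_0 ,
\]
with distinct populated levels and $\alpha_i\ne0$. Raising cannot produce cancellations between different levels. Hence $|k,l_i\rangle$ is unpopulated for all $k>k_i$, and $|k_i,l\rangle$ is unpopulated for all $l>l_i$. The second fact shows that the $k_i$ are distinct, so we may order them as $k_1>\dots>k_r$. The first then gives $|k_i,l_j\rangle\in{\cal K}$ for $i<j$. Thus $a_i=\alpha_i|k_i\rangle$ and $b_i=|l_i\rangle$ form a chain.
\end{proof}

At positive temperature the raising operators are jump operators as well. The kernel is then invariant under all operators, so $\rho(t)$ has full rank and $E<1$.

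We finally take two independent baths in vacuum, with $L_A$ and $L_B$ as the only jump operators and with diagonal local Hamiltonians. Then $G$ is diagonal, and each $L_j(u)$ again lowers one ladder by one step. Let the initial state be $\psi=\sum\Psi_{kl}|k,l\rangle$, and let $k_*$ and $l_*$ be the highest levels it occupies on each side. For every $t>0$,
\begin{equation}
\label{corner}
E(\rho(t))=1\quad\Longleftrightarrow\quad\Psi_{k_*l_*}=0 .
\end{equation}
Indeed, if $\Psi_{k_*l_*}\ne0$ the vectors $(L_A^i\otimes L_B^j)\psi$ form a triangular system which spans all levels with $k\le k_*$ and $l\le l_*$. The support is then spanned by product vectors. If $\Psi_{k_*l_*}=0$, take the occupied levels $|k_*,l'\rangle$ and $|k',l_*\rangle$ with $l'$ and $k'$ maximal. They are distinct, and no jump feeds them. Their $2\times2$ block in $\rho(t)$ has rank one and nonzero diagonal, so Result \ref{ladder} applies. For two qubits, (\ref{corner}) reproduces the different behavior of the Bell states found in \cite{IMS,Erkilic}.

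Suppose in addition that $d_A=d_B=d$ and that $\psi$ has Schmidt rank $d$. Then $\psi$ and $\Phi_d$ differ by an invertible filter, so $F_d=1$ means that the whole initial state can be recovered. For every $t>0$,
\begin{equation}
\label{shell}
F_d(\rho(t))=1\quad\Longleftrightarrow\quad\Psi_{kl}=0\ \mbox{ whenever }\ k+l\ge d ,
\end{equation}
and in that case $c\,\epsilon^{d-1}\le P_d(\epsilon)\le C\epsilon^{d-1}$.

To see the necessity, apply Result \ref{nil} to a spanning set of ${\cal A}\psi$ which includes $X_0=\Psi$, $X_1=L_A\Psi$ and $X_2=\Psi L_B^T$. Then $N_1=L_A$ and $N_2=\Psi L_B^T\Psi^{-1}$. For $k+l\ge d$ the matrix $N_1^kN_2^l\Psi=L_A^k\Psi(L_B^T)^l$ must vanish, and its $(0,0)$ entry is a nonzero multiple of $\Psi_{kl}$.

For the sufficiency, note that the entries of $\Psi$ with $k+l=d-1$ are nonzero, because $\Psi$ is invertible. Every vector in ${\cal A}\psi$ is a multiple of $\psi$ plus terms with $k+l<d-1$. Reversing and rescaling the levels of the first system gives (\ref{tri}). The corresponding filter is of the noiseless amplification type used in \cite{Micuda,Nunn}. Since $N_1^{d-1}\neq0$ we have $\ell=d-1$, so no local protocol achieves a better exponent.

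\section{Conclusion}
\label{sec7}

We have shown that a single copy of a bipartite state yields a Bell pair with arbitrarily small error exactly when the state has a chain (\ref{chain}). The chain supplies the filter and a success probability at least of order $\epsilon^{d-1}$, which in general cannot be improved. A second triangular condition governs the extraction of the full Schmidt rank. For independent baths, perfect recovery does not depend on the elapsed time, and its possibility is decided by an algebraic property of each bath. The example of \cite{IMS} uses the only dissipative qubit bath with this property, and it is the smallest case of (\ref{corner}) and (\ref{shell}). We have not given an efficient method for finding a chain in an arbitrary state, nor a criterion for intermediate Schmidt ranks, where the problem contains that of border rank.

\end{document}
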